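\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cin}{\cC_{\mathrm{in}}}
\newcommand{\cout}{\cC_{\mathrm{out}}}
\newcommand{\cael}{\cC_{\mathrm{AEL}}}
\DeclareMathOperator{\row}{row}

\title{Local Row Spans to Global Thresholds:\\ A Short Proof for Local Properties of AEL Codes}
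\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeronimo and Shagrithaya showed that the Alon--Edmonds--Luby (AEL) construction yields explicit constant-alphabet codes that avoid any given local coordinate-wise linear (LCL) property, at rates approaching the threshold for random linear codes. We prove this theorem directly, in about a page. Earlier proofs first replace a forbidden configuration by an extremal one, so that a single copy of the inner code can rule it out. We instead add up the row spans seen by the typical copies of the inner code, and check that no addition lowers the potential that defines the threshold. The argument consists of one union bound and one telescoping sum. It retains the rate, linearity, LDPC property and explicitness of the original codes, works over every finite field, and improves the original bound on the alphabet size.
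\end{abstract}

\section{Introduction}

Random linear codes set the standard for many tasks in coding theory, and explicit codes have usually caught up with them one task at a time. Jeronimo and Shagrithaya~\cite{JS25} handled a whole class of tasks with one theorem, covering list decoding, list recovery and perfect hashing. Their codes come from a classical construction whose minimum distance can be analyzed in a few lines. The analysis for general local properties is much longer, which raises the following question.

\begin{center}
Can all local properties be analyzed about as directly as minimum distance?
\end{center}

We give such an analysis, after recalling the two notions involved.

\paragraph{Local Properties.}
A property of codes is local if a bounded number $L$ of codewords can certify it. For instance, $L$ distinct codewords in a small Hamming ball certify a failure of list decoding. Local properties were introduced by Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW20}. Levi, Mosheiff and Shagrithaya~\cite{LMS25} developed the version for large alphabets, in which the certificate obeys linear constraints at each coordinate. To each such \emph{LCL property} $\cP$ they attach a rate $R_\cP$, defined through a potential function on the subspaces of $\F_q^L$. Over a large field, a random linear code is likely to avoid $\cP$ below this rate and to satisfy $\cP$ above it.

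\paragraph{The AEL Construction.}
Alon, Edmonds and Luby~\cite{AEL95} place the symbols of an outer codeword on the left vertices of a bipartite expander. Each symbol is encoded by a short inner code and sent out along the edges, and each right vertex bundles what it receives into one new symbol. Jeronimo, Mittal, Srivastava and Tulsiani~\cite{JMST25} showed that this gives nearly optimal list decoding even when only the rate and distance of the outer code are controlled. The theorem of~\cite{JS25} extends this to every LCL property.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{JS25} (Theorem~1.1 and Corollary~6.1 there). Below, $T$ bounds the number of different constraint systems in a single certificate for $\cP$.

\begin{theorem}[Informal, see Corollary~\ref{cor:main}]\label{thm:informal}
For every $L$-LCL property $\cP$ over $\F_q$ and every $0<\eps<R_\cP$, the AEL construction gives explicit $\F_q$-linear LDPC codes of rate greater than $R_\cP-2\eps$ that do not satisfy $\cP$. Their alphabet is $\F_q^d$, where
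\[
d=O\left(\frac{T}{\eps^5}\Bigl(1+\frac{\log_q T}{\eps}\Bigr)+\frac{TL^2}{\eps}\right).
\]
\end{theorem}

\begin{remark}[Parameters]
The field in~\cite{JS25} must be large, and in particular has $q\ge2^{4/\eps}$. Over that field our bound is $O(T\log(2T)/\eps^5+TL^2/\eps)$, compared with $O(L^2T^3/\eps^5)$ there. We may also use any smaller field over which the constraints are defined.
\end{remark}

\begin{remark}[Dependencies]
The proof uses the definitions of LCL properties and of $R_\cP$, but no earlier result about them or about subspace designs. We quote only the existence of explicit expanders and of high-rate Tanner codes.
\end{remark}

\paragraph{Earlier Proofs.}
The proof in~\cite{JS25} uses a lemma of~\cite{LMS25} to select a maximizer of the potential. It then forms an \emph{implied} profile modulo this subspace, relaxes that to a family of \emph{robust} profiles, and builds an inner code excluding all of them.

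The simplest alternative we know is due to Goyal, Guruswami and Hsieh~\cite{GGH26}, who show that AEL preserves the subspace design property. They characterize designs by a potential on dual spaces, and reduce to a witness for which the required inequality fails on every nonzero subspace. Their inner code, and the passage from designs to LCL properties, come from Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ25}. Cheng, Wu, Zhang and Zhu~\cite{CWZZ26} add an adaptive sampling lemma and obtain a much smaller alphabet, which we do not match. Table~\ref{tab:compare} summarizes these routes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|m{2.7cm}|m{6.7cm}|m{4.1cm}|}
\hline
Proof & Steps besides sampling and finding an inner code & Alphabet dimension $d$\\
\hline\hline
\cite{JS25} & Canonical maximizer; implied profiles; robust profiles & $O(L^2T^3/\eps^5)$\\
\hline
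\cite{GGH26} with \cite{BCDZ25} & Characterization of designs; reduction of the witness; passage from designs to LCL properties & $q^{L^2}\mathrm{poly}(L/\eps)$\\
\hline
\cite{CWZZ26} with \cite{BCDZ25} & As in the previous row, with adaptive sampling and a filtration into balanced quotients & $O(L/\eps^3)$\\
\hline
This paper & A telescoping sum & $O(T\log(2T)/\eps^5+TL^2/\eps)$\\
\hline
\end{tabular}
\caption{Routes to explicit constant-alphabet codes avoiding an $L$-LCL property, over the field used in~\cite{JS25}.}
\label{tab:compare}
\end{table}

\paragraph{Sources of the Ideas.}
The construction, and the use of the graph to sample constraints, are those of~\cite{JS25}. Our union bound is the usual first-moment calculation in a quotient space from~\cite{MRRSW20,LMS25}. For small fields we repeat edges, which amounts to folding the inner code as in~\cite{GGH26}. Our contribution is to state the guarantee of the inner code in a form that can be summed over vertices, so that the witness never has to be modified. Summing inequalities along a chain of subspaces is a familiar device in slope stability~\cite{HN75}, and~\cite{CWZZ26} use different chains to prove their sampling bounds.

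\subsection{Organization}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} recalls the construction. Section~\ref{sec:main} contains the proof, and Section~\ref{sec:conseq} sets the parameters. Appendix~\ref{app:same}, which is not needed for Theorem~\ref{thm:informal}, shows that one can also keep the particular graph of~\cite{JS25} together with its field.

\section{Technical Overview}\label{sec:overview}

Suppose that $L$ distinct AEL codewords obey a forbidden pattern of constraints. Each left vertex $v$ sees $L$ inner codewords, which we arrange as the columns of a matrix $B_v$. By expansion, at a typical vertex the rows of $B_v$ obey nearly the same mixture of constraints as the whole tuple. One would like to conclude that $B_v$ is forbidden in the inner code. This fails because the columns of $B_v$ need not be distinct. With three codewords, for example, the first two might coincide at half of the vertices and the last two at the other half.

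Although no single vertex need separate all pairs of codewords, the typical vertices do so together, by the distance of the outer code. We therefore work with the subspace
\[
U=\sum_{v\text{ typical}}\row(B_v)\subseteq\F_q^L .
\]
Write $\Phi$ for the potential at a rate $R$ slightly above that of the inner code. By the definition of the threshold, $R_\cP\le R$ follows once we know that $\Phi(U)\ge\Phi(W)$ for every $W\subseteq U$.

We can pass from $W$ to $U$ by adding the spaces $\row(B_v)$ one at a time. So it is enough that
\[
\Phi(W+\row(B_v))\ge\Phi(W)\qquad\text{for every subspace $W$ and every typical $v$.}
\]
A random inner code provides this. The difference between the two sides is essentially the exponent in the expected number of candidates for $B_v$ modulo $W$. When it is negative, a union bound shows that no candidate survives.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\row(B)$ for the row span of a matrix $B$. There are at most $q^{L^2}$ subspaces of $\F_q^L$, since each is the row span of an $L\times L$ matrix. The statistical distance between two distributions is $\Delta(f,g)=\frac12\sum_x|f(x)-g(x)|$. If a function takes values in $[0,m]$, its means under $f$ and $g$ differ by at most $m\,\Delta(f,g)$.

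\subsection{Error-Correcting Codes}

A code $\cC\subseteq\Sigma^n$ has rate $\frac1n\log_{|\Sigma|}|\cC|$. It has distance at least $\delta$ if distinct codewords differ in at least $\delta n$ coordinates. An $\F_q$-linear code is LDPC if it is defined by $\F_q$-linear equations whose weight is bounded independently of $n$. We write $B\subseteq\cC$ when the columns of $B$ are codewords.

\begin{fact}[Tanner codes \cite{Tan81,SS96}]\label{fact:tanner}
There is an absolute constant $c\in(0,1]$ such that, for every $q$ and $\eps\in(0,1)$ and for infinitely many $N$, one can construct in time $\mathrm{poly}(N)$ a linear LDPC code in $\F_q^N$ of rate at least $1-\eps$ and distance at least $c\eps^3$.
\end{fact}

These are the usual expander codes, with a Gilbert--Varshamov code of rate $1-\eps/2$ at each vertex. Interleaving $k$ copies gives a code in $(\F_q^k)^N$ with the same guarantees.

\subsection{The AEL Construction}

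Let $G$ be a $d$-regular bipartite multigraph with $N$ vertices on each side and an ordering of the edges at each vertex. Let $\Gamma_i(v)$ be the other endpoint of the $i$th edge at $v$. Take a linear code $\cin\subseteq\F_q^d$, a linear bijection $\phi\colon\F_q^k\to\cin$, and a code $\cout\subseteq(\F_q^k)^N$.

Given $x\in\cout$, write $\phi(x[v])$ on the edges at each left vertex $v$, and read off the $d$ entries at each right vertex. The resulting words form the code $\cael\subseteq(\F_q^d)^N$. Its rate is $k/d$ times that of $\cout$, and it is $\F_q$-linear if $\cout$ is.

\begin{definition}[Sampler]
Given a coloring of the right vertices, let $f$ be the distribution of the color of a uniform right vertex, and let $f_v$ be that of $\Gamma_i(v)$ for uniform $i\in[d]$. We call $G$ a \emph{$(T,\eta,\delta)$-sampler} if, for every coloring with at most $T$ colors, fewer than $\delta N$ left vertices $v$ have $\Delta(f_v,f)>\eta$.
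\end{definition}

\begin{fact}\label{fact:sampler}
For every even $D>\max\{2,T/(\eta^2\delta)\}$ and all large $N$, a $D$-regular $(T,\eta,\delta)$-sampler can be constructed in time $\mathrm{poly}(N)$.
\end{fact}

\begin{proof}
For even $D\ge4$ and all large $N$, Alon~\cite{Alo21} constructs in time $\mathrm{poly}(N)$ a $D$-regular graph on $N$ vertices whose nontrivial normalized eigenvalues are at most $2/\sqrt D$ in absolute value. Take its bipartite double cover. Applying the eigenvalue bound to the indicator of a color $t$ gives $\E_v(f_v(t)-f(t))^2\le4f(t)/D$. Summing over $t$ and using Cauchy--Schwarz gives $\E_v\,\Delta(f_v,f)^2\le T/D<\eta^2\delta$. Now apply Markov's inequality.
\end{proof}

\section{Constructions for Local Properties}\label{sec:main}

\subsection{Preliminaries}

Fix a prime power $q$ and a locality $L$. The following definitions come from~\cite{LMS25,JS25}.

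\begin{definition}[Profile]
A \emph{profile} of length $n$ is a tuple $\cV=(V_1,\dots,V_n)$ of subspaces of $\F_q^L$. Its \emph{type} is the distribution of $V_i$ for uniform $i\in[n]$. Words $c_1,\dots,c_L\in(\F_q^b)^n$ \emph{satisfy} $\cV$ if, for each $i$, every row of the $b\times L$ matrix with columns $c_1[i],\dots,c_L[i]$ lies in $V_i$. In particular, taking $b=1$, a matrix in $\F_q^{n\times L}$ satisfies $\cV$ if its $i$th row lies in $V_i$ for each $i$.
\end{definition}

\begin{definition}[LCL Property]
An \emph{$L$-LCL property} $\cP$ is a nonempty set of distributions on the subspaces of $\F_q^L$. We write $T_\cP$ for their largest support size. A code \emph{satisfies} $\cP$ if it has $L$ pairwise distinct codewords satisfying a profile whose type lies in $\cP$.
\end{definition}

\begin{definition}[Potential and Threshold]\label{def:threshold}
For a distribution $f$ on subspaces, a subspace $U$ and a real number $R$, put
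\[
\Phi(f,U,R)=\E_{V\sim f}\dim(V\cap U)-(1-R)\dim U.
\]
Let $R_{f,U}$ be the least $R\in[0,1]$ such that $\Phi(f,U,R)\ge\Phi(f,W,R)$ for all subspaces $W\subseteq U$; note that $R=1$ always qualifies. Call $U$ \emph{separating} if for all $j\ne j'$ some $u\in U$ has $u_j\ne u_{j'}$. The \emph{threshold rate} $R_\cP$ is the infimum of $R_{f,U}$ over $f\in\cP$ and separating $U$.
\end{definition}

In~\cite{JS25}, a distribution is given as a weighted list of matrices over a subfield of $\F_q$. Our subspaces are their kernels in $\F_q^L$; merging equal kernels preserves $\Phi$ and does not increase $T_\cP$. The alphabet $\F_q^d$ is viewed there as $\F_{q^d}$. This makes no difference, since a linear equation with coefficients in $\F_q$ holds over $\F_{q^d}$ exactly when it holds in each of the $d$ components.

For subspaces $W\subseteq W'$ we will use the notation
\[
m=\dim W'-\dim W,\qquad h(V)=\dim(V\cap W')-\dim(V\cap W).
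\]
Here $h(V)$ is the dimension of the image of $V\cap W'$ in $W'/W$, so $0\le h(V)\le m$. By definition,
\begin{equation}\label{eq:diff}
\Phi(f,W',R)-\Phi(f,W,R)=\E_f\,h-(1-R)m.
\end{equation}

\subsection{The Inner Code}

We now find a code for which adding the row span of a tuple of codewords never lowers the potential.

\begin{lemma}\label{lem:inner}
Let $1\le k\le d$ and $\gamma>0$, and put $R=k/d+\gamma$. Let $\cF$ be a set of at most $q^{\gamma d-2L^2}$ profiles of length $d$. There is a linear code $\cin\subseteq\F_q^d$ of dimension $k$ with the following property. If $B\subseteq\cin$ satisfies a profile in $\cF$ of type $g$, then
\[
\Phi(g,W+\row(B),R)\ge\Phi(g,W,R)\qquad\text{for every subspace }W\subseteq\F_q^L.
\]
\end{lemma}

\begin{proof}
Choose $H\in\F_q^{(d-k)\times d}$ uniformly at random. Fix a profile $\cV\in\cF$, of type $g$, and subspaces $W\subseteq W'$ with $\Phi(g,W',R)<\Phi(g,W,R)$. Then $m\ge1$, and \eqref{eq:diff} gives $\sum_ih(V_i)<(1-R)dm$. We bound the probability that some $B\subseteq\ker H$ satisfies $\cV$ and has $W+\row(B)=W'$.

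Fix an $L\times m$ matrix $P$ such that $u\mapsto uP$ maps $W'$ onto $\F_q^m$ with kernel $W$. For any such $B$, the matrix $X=BP$ has rank $m$, has $HX=0$, and has its $i$th row in the space $(V_i\cap W')P$, of dimension $h(V_i)$. Fewer than $q^{(1-R)dm}$ matrices have their rows in these spaces. Each one of rank $m$ has $HX=0$ with probability $q^{-(d-k)m}$. The probability in question is therefore less than
\[
q^{(1-R)dm-(d-k)m}=q^{-\gamma dm}\le q^{-\gamma d}.
\]
There are at most $|\cF|\,q^{2L^2}\le q^{\gamma d}$ triples $(\cV,W,W')$, so for some $H$ none of these events occurs. Take $\cin$ to be any $k$-dimensional subspace of $\ker H$.
\end{proof}

\subsection{Main Result}

Fix $T\ge1$ and $\eps,\delta\in(0,1)$. Let $G$ be obtained from a $(T,\eps/4,\delta)$-sampler by repeating every edge $s\ge1$ times, with the copies ordered consecutively. Then $G$ is still such a sampler. Let $d$ be its degree, and assume that
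\begin{equation}\label{eq:params}
q^s\ge T^{4/\eps}\qquad\text{and}\qquad d\ge12TL^2/\eps.
\end{equation}
Over a large field, the first condition holds with $s=1$.

\begin{theorem}\label{thm:main}
For each $k\in[d]$ there is a linear code $\cin\subseteq\F_q^d$ of dimension $k$, depending only on $q,L,T,\eps,s,d,k$, such that the following holds. For every outer code of distance at least $\delta$, the code $\cael$ satisfies no $L$-LCL property $\cP$ with $T_\cP\le T$ and $R_\cP>k/d+3\eps/4$.
\end{theorem}

\begin{proof}
Let $\cF$ consist of the profiles of length $d$ that have at most $T$ distinct entries and are constant on each of the $d/s$ consecutive blocks of length $s$. By \eqref{eq:params},
\[
|\cF|\le q^{TL^2}\,T^{d/s}\le q^{TL^2+\eps d/4}\le q^{\eps d/2-2L^2}.
\]
Take $\cin$ from Lemma~\ref{lem:inner} with $\gamma=\eps/2$. Put $R=k/d+\eps/2$ and $R'=R+\eps/4$.

Suppose that $T_\cP\le T$ and that distinct codewords $c_1,\dots,c_L\in\cael$ satisfy a profile $(V_1,\dots,V_N)$ of type $f\in\cP$. We show that $R_\cP\le R'$.

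For a left vertex $v$, let $B_v\subseteq\cin$ be the $d\times L$ matrix whose $j$th column is the inner codeword of $c_j$ at $v$. Its $i$th row is one of the rows read at $\Gamma_i(v)$. Thus $B_v$ satisfies the profile $(V_{\Gamma_1(v)},\dots,V_{\Gamma_d(v)})\in\cF$, whose type we denote by $f_v$. Call $v$ \emph{typical} if $\Delta(f_v,f)\le\eps/4$, and set
\[
U=\sum_{v\text{ typical}}\row(B_v).
\]
Since $G$ is a sampler, fewer than $\delta N$ left vertices are atypical. For $j\ne j'$, the outer codewords of $c_j$ and $c_{j'}$ therefore differ at some typical $v$, and so do columns $j$ and $j'$ of $B_v$. Hence $U$ is separating.

Now let $v$ be typical, let $W$ be any subspace, and put $W'=W+\row(B_v)$. Using first $0\le h\le m$ and then Lemma~\ref{lem:inner} with \eqref{eq:diff},
\[
\E_f\,h\ \ge\ \E_{f_v}h-\frac{\eps m}4\ \ge\ (1-R)m-\frac{\eps m}4\ =\ (1-R')m.
\]
By \eqref{eq:diff}, this says that $\Phi(f,W+\row(B_v),R')\ge\Phi(f,W,R')$.

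Finally, start from any $W\subseteq U$ and add the spaces $\row(B_v)$, for typical $v$, one at a time. The potential never decreases, and the last space is $U$. Therefore
\begin{equation}\label{eq:global}
\Phi(f,U,R')\ge\Phi(f,W,R')\qquad\text{for all }W\subseteq U.
\end{equation}
Since $U$ is separating, Definition~\ref{def:threshold} gives $R_\cP\le R_{f,U}\le R'$.
\end{proof}

\section{Consequences}\label{sec:conseq}

It remains to insert the explicit outer code and graph.

\begin{corollary}\label{cor:main}
Let $\cP$ be an $L$-LCL property over $\F_q$, let $T=T_\cP$, and let $0<\eps<R_\cP$. For infinitely many $N$, one can construct in time $\mathrm{poly}(N)$ an $\F_q$-linear LDPC code $\cael\subseteq(\F_q^d)^N$ that does not satisfy $\cP$ and has rate greater than $R_\cP-2\eps$. Here, with an absolute implied constant,
\[
d=O\left(\frac{T}{\eps^5}\Bigl(1+\frac{\log_qT}{\eps}\Bigr)+\frac{TL^2}{\eps}\right).
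\]
In particular, $d=O(L^2T^3/\eps^5)$ whenever $q\ge2^{4/\eps}$.
\end{corollary}

\begin{proof}
Put $\delta=c\eps^3$. Fact~\ref{fact:sampler} gives a $(T,\eps/4,\delta)$-sampler of degree $D=O(T/\eps^5)$. Let $s$ be the least positive integer for which \eqref{eq:params} holds with $d=sD$. Then
\[
d\le D\Bigl(1+\frac4\eps\log_qT\Bigr)+\frac{12TL^2}\eps .
\]
Set $k=\lceil(R_\cP-\eps)d\rceil$, and let $\cout$ be the $k$-fold interleaving of the code in Fact~\ref{fact:tanner}. Since $1/d<\eps/4$, we have $k/d+3\eps/4<R_\cP$. By Theorem~\ref{thm:main}, $\cael$ does not satisfy $\cP$. It is $\F_q$-linear, and its rate is at least $(R_\cP-\eps)(1-\eps)>R_\cP-2\eps$.

The code $\cael$ is defined by the checks of $\cin$ at each left vertex, together with the checks of $\cout$ composed with a linear left inverse of $\phi$ at each vertex. The former have weight at most $d$, and the latter have at most $d$ times their original weight. So $\cael$ is LDPC. The inner code does not depend on $N$ and is found by exhaustive search, while the graph and outer code take time $\mathrm{poly}(N)$.
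\end{proof}

\begin{remark}[Combining Properties]
The construction depends on $\cP$ only through $L$, $T_\cP$ and $R_\cP$. By Theorem~\ref{thm:main}, the same code avoids every $L$-LCL property $\cP'$ with $T_{\cP'}\le T_\cP$ and $R_{\cP'}\ge R_\cP$.
\end{remark}

\subsection{List Recovery}

Failure of list recovery with input lists of size $\ell$ and output lists of size $L$ is an $(L+1)$-LCL property. The constraint at a coordinate records which list element, if any, each of the $L+1$ codewords matches, so $T\le(\ell+1)^{L+1}$. The same holds for the zero-error, erasure and perfect hashing variants~\cite[Section~6.1]{JS25}. Over the field used there, which has $q\ge T^{4/\eps}$, Corollary~\ref{cor:main} gives all of these codes with
\[
d=O\bigl((\ell+1)^{L+1}(\eps^{-5}+L^2/\eps)\bigr)
\quad\text{in place of}\quad
O\bigl(L^2(\ell+1)^{3(L+1)}/\eps^5\bigr).
\]

\subsection{Subspace Designs}

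The case $W=0$ of \eqref{eq:global} also gives constant-alphabet subspace design codes, first constructed in~\cite{GGH26}. As reported in~\cite{CWZZ26}, Jeronimo and Shagrithaya later derived such codes from their framework as well.

\begin{corollary}
In Theorem~\ref{thm:main}, take $T=q^{L^2}$ and let $\cout$ be $\F_q$-linear. Then every subspace $\cA\subseteq\cael$ of dimension at most $L$ satisfies
\[
\frac1N\sum_{r=1}^N\dim\cA_r\le\Bigl(\frac kd+\frac{3\eps}4\Bigr)\dim\cA,
\qquad\text{where }\cA_r=\{x\in\cA:x[r]=0\}.
\]
\end{corollary}

\begin{proof}
Let $c_1,\dots,c_L$ span $\cA$, and let $V_r$ be the row span of the matrix with columns $c_1[r],\dots,c_L[r]$. Then $\dim V_r=\dim\cA-\dim\cA_r$. The proof of \eqref{eq:global} used only that the codewords satisfy a profile with at most $T$ distinct entries. Taking $W=0$ there gives $\frac1N\sum_r\dim V_r\ge(1-R')\dim U$. Every nonzero codeword is nonzero at some typical vertex, so $\dim U=\dim\cA$, and the claim follows.
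\end{proof}

\appendix
\section{Keeping Both the Original Field and the Original Graph}\label{app:same}

Corollary~\ref{cor:main} applies to the field of~\cite{JS25}, but it may repeat edges. Here we check that repetition can be avoided for that field. Write $T=T_\cP$, and assume $L\ge2$, since $R_\cP=0$ when $L=1$.

The field in~\cite{JS25} is chosen so that $\cP$ has at most $2^{-n}q^{\eps n/4}$ profiles of length $n$, for all large $n$. Discard the members of $\cP$ that occur at no length. For each remaining $f$ and infinitely many $n$, there are $q^{(H_q(f)-o(1))n}$ profiles of type $f$, where $H_q$ is entropy in base $q$. Hence
\begin{equation}\label{eq:entropy}
H_q(f)+\log_q2\le\eps/4\qquad\text{for all }f\in\cP.
\end{equation}
In the graph of~\cite{JS25}, each color is underrepresented by more than $\eta=\eps/(8LT)$ at no more than a fraction $\zeta=\delta/(2T)$ of the left vertices. So this graph is a $(T,\eps/8,\delta)$-sampler. Its degree is a constant, which we take to be at least $1$, times $1/(\zeta\eta^2)\ge128L^2T^3/\eps^2$.

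\begin{proposition}
Suppose that \eqref{eq:entropy} holds and that $G$ is any $(T,\eps/8,\delta)$-sampler of degree $d\ge128L^2T^3/\eps^2$. If $k/d+3\eps/4<R_\cP$, then there is a linear inner code of dimension $k$ such that $\cael$ does not satisfy $\cP$, for every outer code of distance at least $\delta$.
\end{proposition}

\begin{proof}
We change only the family $\cF$, borrowing from~\cite{JS25} the device of dropping surplus constraints. For $f\in\cP$, consider the strings of length $d$ in which each subspace $V$ appears at most $\lfloor f(V)d\rfloor$ times and the other entries are blank. Let $\cF$ consist of all these strings, with blanks read as $\F_q^L$.

For fixed $f$, give a string the weight $\prod_if(V_i)$, taken over its nonblank entries. The weights sum to at most $2^d$, and each is at least $q^{-dH_q(f)}$. By \eqref{eq:entropy}, there are at most $q^{\eps d/4}$ such strings. The number of possible functions $V\mapsto\lfloor f(V)d\rfloor$ is at most
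\[
\bigl(q^{L^2}(d+1)\bigr)^T\le q^{TL^2+2T\sqrt d}\le q^{\eps d/4-2L^2},
\]
because $(T+2)L^2$ and $2T\sqrt d$ are each at most $\eps d/8$. Thus Lemma~\ref{lem:inner} applies with $\gamma=\eps/2$.

In the proof of Theorem~\ref{thm:main}, call $v$ typical if $\Delta(f_v,f)\le\eps/8$. In its local profile, blank out the occurrences of each $V$ after the first $\lfloor f(V)d\rfloor$. The new profile lies in $\cF$ and is still satisfied by $B_v$. Its type is within $\eps/8+T/d\le\eps/4$ of $f$, so the rest of that proof is unchanged.
\end{proof}

\end{document}
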